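\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scapro}[2]{\langle #1,#2\rangle}
\newcommand{\dem}{d^{\mathrm{em}}}
\DeclareMathOperator{\Var}{Var}

\title{Evolution equations with arbitrary cylindrical L\'evy noise:\\
a short proof by change of measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bod\'o, Cox, Jakubowski and Riedle that a stochastic evolution equation with Lipschitz coefficients and arbitrary cylindrical L\'evy noise has a unique mild solution. We show that, on a bounded time interval, every cylindrical L\'evy process is a cylindrical L\'evy process with weak second moments under an equivalent probability measure. The density is the exponential of minus a sum of quadratic variations, taken in directions selected by an elementary greedy rule. Under the new measure the equation is solved by Picard iteration in $L^2$.
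\end{abstract}

\begin{flushleft}
\textbf{\textit{AMS 2010 subject classification:}} 60H15, 60G20, 60G51, 60H05
\end{flushleft}

\section{Introduction}

Cylindrical L\'evy processes, studied systematically since the work of Applebaum and Riedle \cite{AR}, extend cylindrical Brownian motion to noise with jumps and heavy tails. If such a process has weak second moments, then its stochastic integrals satisfy an $L^2$ estimate, and evolution equations driven by it can be treated as in the Gaussian case; see Riedle \cite{Riedle}.

Without moments the problem is harder. For a genuine L\'evy process one removes the large jumps, solves the equation in $L^2$ and puts the jumps back. A cylindrical process has no values in the underlying space, so it is not clear which of its jumps should count as large.

Bod\'o, Cox, Jakubowski and Riedle \cite[Th.~4.2]{BCJR} nevertheless proved existence and uniqueness of a mild solution for every cylindrical L\'evy process, assuming only a contraction semigroup and Lipschitz coefficients. Before that, multiplicative noise without moments had been handled for special classes, such as series with independent coordinates \cite{KR-var} and canonical stable processes \cite{BTR,KR-stable}. The proof in \cite{BCJR} is the only one we know of. It combines an adaptive Euler--Peano scheme with a stochastic Gr\"onwall lemma of Lowther. It also needs the continuity of quadratic variation in the \'Emery topology, and the integrability criterion and dominated convergence theorem of Bod\'o and Riedle \cite{BR}, which, like the earlier integration theory in \cite{JR}, rest on decoupling.

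In this paper we prove the same theorem without any of these tools, by reducing it to the square-integrable case. Given a cylindrical L\'evy process $L$ and $T>0$, we find vectors $u_j$ with $\sum_j\norm{u_j}^2\le 1$ such that $L$ has weak second moments on $[0,T]$ under
\[
\d Q=\mathrm{const}\cdot\exp\Big(-\sum_{j=1}^\infty [Lu_j](T)\Big)\,\d P ,
\]
where $[Lu_j]$ is the quadratic variation of the real-valued L\'evy process $Lu_j$. Square summability of the vectors makes the exponent finite, so that $Q$ is equivalent to $P$. The exponent has stationary independent increments in time, so that $L$ keeps the L\'evy property. Since stochastic integrals are limits in probability, the equation is unaffected by the change of measure.

The vectors $u_j$ are found by an exhaustion argument modelled on the factorisation theorems of Nikishin \cite{Nikishin} and Maurey \cite{Maurey}. Passing to an equivalent measure to make a semimartingale square-integrable, and then solving equations in $L^2$, is a classical idea; see Bichteler \cite[Sec.~4.1 and Ch.~5]{Bichteler}. Our density is of Esscher type, and such densities are well known to preserve the L\'evy property; see \cite[Sec.~33]{Sato}. In the cylindrical setting the closest work is that of Kosmala and Riedle \cite{KR-var}. For series with independent coordinates they measure jumps in a weighted norm, assuming that suitable weights exist. What we add is that suitable weighted directions exist for every cylindrical L\'evy process, and that exponential tilting then makes truncation of jumps unnecessary. The rest of the argument is standard: the $L^2$ estimate follows \cite{Riedle}, and the stochastic convolution is treated by the dilation method of Hausenblas and Seidler \cite{HS}, as it is in \cite{BCJR}.

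Section~2 recalls two textbook facts on L\'evy processes and proves the selection lemma. Section~3 constructs the measure $Q$ and derives, directly from the definition, all properties of the stochastic integral that we need. Section~4 states and proves the existence and uniqueness theorem.

\section{L\'evy processes in Hilbert spaces}

Throughout, $U$, $V$, $V'$ and $H$ are real separable Hilbert spaces. We write $\Lop(U,V)$ for the bounded operators, $\Lop_2(U,V)$ for the Hilbert--Schmidt operators with norm $\norm{\cdot}_{\rm HS}$, and $K^\dagger$ for the adjoint of $K$. The filtered probability space $(\Omega,\mathcal A,(\F_t)_{t\ge0},P)$ satisfies the usual conditions. Expectation is denoted by $E$ under $P$ and by $E_Q$ under another measure $Q$. Equivalent probability measures have the same null sets and the same convergence in probability, so we do not name the measure when using these notions. For a c\`adl\`ag process $X$ we put $X^*(t):=\sup_{s\le t}\norm{X(s)}$, and we identify indistinguishable processes.

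A L\'evy process in $V$, on $[0,\infty)$ or on $[0,T]$, is an adapted c\`adl\`ag process $Y$ with $Y(0)=0$ such that, for $s\le t$, the increment $Y(t)-Y(s)$ is independent of $\F_s$ and its law depends only on $t-s$. We use the following classical facts.

\begin{enumerate}
\item[(F1)] A L\'evy process $Y$ in $V$ is a semimartingale; see \cite[Ch.~4]{PZ}. Hence there is a finite, increasing, adapted process $[Y]$ with $[Y](0)=0$ such that, for $s\le t$ and $s_{k,m}:=s+k2^{-m}(t-s)$,
\begin{equation}\label{eq.qv}
[Y](t)-[Y](s)=\lim_{m\to\infty}\sum_{k=1}^{2^m}\norm{Y(s_{k,m})-Y(s_{k-1,m})}^2
\quad\text{in probability};
\end{equation}
see \cite[Th.~26.5]{Metivier}. In particular, $[Y]$ is the same under all equivalent measures.

\item[(F2)] If $\ell$ is a real-valued L\'evy process on $[0,T]$ with $E\big[[\ell](T)\big]<\infty$, then $\ell$ is square-integrable and
\[
E[\ell(t)]=\tfrac tT\,E[\ell(T)],\qquad
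\Var(\ell(t))=\tfrac tT\,E\big[[\ell](T)\big]\qquad\text{for }t\in[0,T].
\]
Indeed, $E\big[[\ell](T)\big]=T\big(\sigma^2+\int x^2\,\nu(\d x)\big)$, where $\sigma^2$ is the Gaussian variance and $\nu$ the L\'evy measure of $\ell$, and \cite[Cor.~25.8 and Ex.~25.12]{Sato} apply.
\end{enumerate}

The next lemma is the heart of the paper. We shall apply it to quadratic variations, but it only uses their homogeneity. We set $e^{-\infty}:=0$.

\begin{lemma}\label{le.selection}
Let $\xi$ and $q(u)$, $u\in U$, be random variables with values in $[0,\infty)$ such that $q(ru)=r^2q(u)$ a.s.\ for each $r\ge0$ and $u\in U$. Then there are $u_1,u_2,\ldots\in U$ with $\sum_j\norm{u_j}^2\le1$ such that the $[0,\infty]$-valued random variable $W:=\xi+\sum_j q(u_j)$ satisfies
\begin{equation}\label{eq.selection}
E\big[e^{-W}q(u)\big]\le\norm{u}^2\qquad\text{for all }u\in U.
\end{equation}
\end{lemma}

\begin{proof}
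(The selection rule is familiar from the proof of Ekeland's variational principle \cite{Ekeland}.)
Suppose that $u_1,\dots,u_n$ have been chosen, where $n\ge0$. Put $W_n:=\xi+\sum_{j\le n}q(u_j)$ and
\[
U_n:=\Big\{u\in U:\ \norm{u}^2\le E\big[e^{-W_n}\big(1-e^{-q(u)}\big)\big]\Big\}.
\]
This set contains $0$ and lies in the closed unit ball. We can therefore choose $u_{n+1}\in U_n$ such that $\norm{u}\le2\norm{u_{n+1}}$ for all $u\in U_n$. Since $u_{n+1}\in U_n$, we have
\[
\norm{u_{n+1}}^2\le E\big[e^{-W_n}\big]-E\big[e^{-W_{n+1}}\big],
\]
and summing over $n$ gives $\sum_j\norm{u_j}^2\le1$.

In particular $u_n\to0$, so every $u\ne0$ lies outside some $U_n$. As $W\ge W_n$ and $q(0)=0$, it follows that
\[
E\big[e^{-W}\big(1-e^{-q(u)}\big)\big]\le\norm{u}^2\qquad\text{for all }u\in U.
\]
Apply this to $u/k$ and multiply by $k^2$. Since $k^2(1-e^{-q(u)/k^2})\to q(u)$ as $k\to\infty$, Fatou's lemma gives \eqref{eq.selection}.
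\end{proof}

\section{Cylindrical L\'evy processes under a change of measure}

A cylindrical L\'evy process in $U$ is a family $(L(t):t\ge0)$ of linear maps from $U$ to the space of real random variables, continuous for convergence in probability, such that $(Lv_1,\dots,Lv_d)$ is a L\'evy process in $\R^d$ for all $d\in\N$ and $v_1,\dots,v_d\in U$. Here $Lv$ denotes the c\`adl\`ag version of $(L(t)v:t\ge0)$. We fix such a process $L$. The following radonification result is already needed to define the integral of a step process.

\begin{enumerate}
\item[(F3)] For every $K\in\Lop_2(U,V)$ there is a unique L\'evy process $KL$ in $V$ with $\scapro{KL(t)}{v}=L(t)(K^\dagger v)$ a.s.\ for each $t\ge0$ and $v\in V$; see \cite[Th.~A]{JKRR}. (The L\'evy property is inherited from the finite-dimensional projections.)
\end{enumerate}

In the next result, the random variable $\xi$ is included to accommodate initial conditions without moments.

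\begin{proposition}\label{pro.measure}
Let $T>0$ and let $\xi$ be an $\F_0$-measurable random variable with values in $[0,\infty)$. Then there are a probability measure $Q$ equivalent to $P$, a vector $b\in U$ and a constant $c>0$ such that
\begin{enumerate}
\item[{\rm (1)}] $E_Q[\xi]<\infty$;
\item[{\rm (2)}] $(L(t):t\in[0,T])$ is a cylindrical L\'evy process under $Q$;
\item[{\rm (3)}] for all $u\in U$ and $t\in[0,T]$ we have $L(t)u\in L^2(Q)$ and
\[
E_Q[L(t)u]=t\scapro{b}{u},\qquad \Var_Q(L(t)u)\le ct\norm{u}^2 .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{le.selection} to $\xi$ and $q(u):=[Lu](T)$. With the resulting vectors $u_j$, put $R(t):=\sum_j[Lu_j](t)$. Then $R$ is adapted and $W=\xi+R(T)$.

\smallskip
\textit{Step 1: the measure.}
The operator $K\colon U\to\ell^2(\N)$ given by $Ku:=(\scapro{u}{u_j})_{j\in\N}$ is Hilbert--Schmidt, because $\sum_j\norm{u_j}^2\le1$. The coordinates of the L\'evy process $KL$ are the processes $Lu_j$. Comparing the sums in \eqref{eq.qv}, we find $\sum_{j\le n}[Lu_j](T)\le[KL](T)$ a.s.\ for every $n$. Hence $W<\infty$ a.s., and
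\[
\d Q:=\frac{e^{-W}}{E[e^{-W}]}\,\d P
\]
is a probability measure equivalent to $P$. Since $\xi e^{-W}\le\xi e^{-\xi}\le1$, it satisfies (1).

\smallskip
\textit{Step 2: the L\'evy property.}
Let $Y:=(Lv_1,\dots,Lv_d)$ for some $v_1,\dots,v_d\in U$, and let $0\le s\le t\le T$. Under $P$, the pair
\[
\big(Y(t)-Y(s),\,R(t)-R(s)\big)
\]
is independent of $\F_s$ and its law depends only on $t-s$. To see this, replace $R(t)-R(s)$ by the $m$-th sum in \eqref{eq.qv} for the process $(Lu_1,\dots,Lu_n)$. Both properties then hold because $(Y,Lu_1,\dots,Lu_n)$ is a L\'evy process, and both survive the limits in probability $m\to\infty$ and then $n\to\infty$.

Now split $W$ into the terms $\xi+R(s)$, $R(t)-R(s)$ and $R(T)-R(t)$. For $B\in\F_s$ and a bounded Borel function $f\colon\R^d\to\R$, conditioning on $\F_t$ and then on $\F_s$ gives
\begin{align*}
&E\big[\1_B\,f(Y(t)-Y(s))\,e^{-W}\big]\\
&\qquad=E\big[\1_B\,e^{-\xi-R(s)}\big]\;E\big[f(Y(t-s))\,e^{-R(t-s)}\big]\;E\big[e^{-R(T-t)}\big].
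\end{align*}
Comparing this with the same identity for $f=1$, we obtain
\[
E_Q\big[\1_B\,f(Y(t)-Y(s))\big]
=Q(B)\,\frac{E\big[f(Y(t-s))\,e^{-R(t-s)}\big]}{E\big[e^{-R(t-s)}\big]} .
\]
Thus $Y$ is a L\'evy process on $[0,T]$ under $Q$. Each $L(t)$ remains continuous in probability, and (2) follows.

\smallskip
\textit{Step 3: the moments.}
With $c:=1/(TE[e^{-W}])$, inequality \eqref{eq.selection} reads
\[
E_Q\big[[Lu](T)\big]\le cT\norm{u}^2 .
\]
By Step~2 we may apply (F2) under $Q$. It shows that $Lu$ is square-integrable with $\Var_Q(L(t)u)\le ct\norm{u}^2$ and $E_Q[L(t)u]=t\beta(u)$, where $\beta(u):=E_Q[L(T)u]/T$ is linear in $u$. If $v_n\to0$ in $U$, then $L(T)v_n\to0$ in probability, while $L(T)v_n-T\beta(v_n)\to0$ in $L^2(Q)$ by the variance bound. Hence $\beta(v_n)\to0$. So $\beta$ is continuous, and $\beta=\scapro{b}{\cdot}$ for some $b\in U$.
\end{proof}

We next recall the definition of the stochastic integral from \cite{BR}, in the form used in \cite{BCJR}. Fix $T>0$. A step process is a process
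\[
\Psi=\sum_{i=1}^{n-1}\Phi_i\1_{(t_i,t_{i+1}]},\qquad 0=t_1<\dots<t_n=T,
\]
where each $\Phi_i$ is $\F_{t_i}$-measurable and takes finitely many values. Unless stated otherwise these values lie in $\Lop_2(U,V)$, and then
\[
I(\Psi)(t):=\sum_{i=1}^{n-1}\ \sum_{K\in\Phi_i(\Omega)}\1_{\{\Phi_i=K\}}\big(KL(t_{i+1}\wedge t)-KL(t_i\wedge t)\big).
\]
By the uniqueness in (F3), the map $I$ is linear on step processes and satisfies $OI(\Psi)=I(O\Psi)$ for $O\in\Lop(V,V')$. The \'Emery distance between adapted c\`adl\`ag processes $X,Y$ in $V$ which start at $0$ is
\[
\dem_T(X,Y):=\sup_\Gamma E\Big[\Big(\int_{(0,\cdot]}\Gamma\,\d(X-Y)\Big)^*(T)\wedge1\Big].
\]
Here $\Gamma$ runs through the step processes with values in the closed unit ball of $\Lop(V,V)$, and the integral is the obvious finite sum. Convergence in $\dem_T$ implies uniform convergence on $[0,T]$ in probability. For a step process $\Psi$ we have $\int_{(0,\cdot]}\Gamma\,\d I(\Psi)=I(\Gamma\Psi)$.

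\begin{definition}\label{def.integral}
A predictable process $\Psi\colon\Omega\times(0,T]\to\Lop_2(U,V)$ is called $L$-integrable if it is the $P\otimes{\rm Leb}$-a.e.\ limit of step processes $\Psi_n$ for which $(I(\Psi_n))_{n\in\N}$ is Cauchy in $\dem_T$. Its integral $I(\Psi)=\int_{(0,\cdot]}\Psi\,\d L$ is the limit of $I(\Psi_n)$ along any such sequence.
\end{definition}

This definition is all that we take from the general integration theory. For a predictable process $\Psi$ with values in $\Lop_2(U,V)$ we write
\[
|\Psi|_t:=\Big(\int_{(0,t]}\norm{\Psi(s)}_{\rm HS}^2\,\d s\Big)^{1/2}.
\]

\begin{lemma}\label{le.integral}
Let $Q$, $b$ and $c$ be as in Proposition~\ref{pro.measure}, and put $C:=8c+2T\norm{b}^2$. Every predictable process $\Psi$ with $|\Psi|_T<\infty$ a.s.\ is $L$-integrable. For such integrands the following hold:
\begin{enumerate}
\item[{\rm (a)}] $I$ is linear, $OI(\Psi)=I(O\Psi)$ for all $O\in\Lop(V,V')$, and $I(\Psi)(t)$ is the same whether it is constructed on $[0,t]$ or on $[0,T]$;
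\item[{\rm (b)}] for every stopping time $\tau\le T$,
\begin{equation}\label{eq.L2}
E_Q\big[I(\Psi)^*(\tau)^2\big]\le C\,E_Q\big[|\Psi|_\tau^2\big].
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(This is the usual $L^2$ construction, cf.\ \cite{Riedle}; the stopping argument in Step~2 is that of Lenglart's inequality \cite{Lenglart}.)

\smallskip
\textit{Step 1: the estimate for step processes.}
For $K\in\Lop_2(U,V)$ put $M_K(t):=KL(t)-tKb$. If $(e_j)$ is an orthonormal basis of $V$, then
$\scapro{M_K(t)}{e_j}=L(t)(K^\dagger e_j)-t\scapro{b}{K^\dagger e_j}$.
Applying Proposition~\ref{pro.measure} to the vectors $K^\dagger e_j$ and summing over $j$, we see that $M_K$ is a square-integrable $Q$-martingale on $[0,T]$ with
\[
E_Q\big[\norm{M_K(t)-M_K(s)}^2\,\big|\,\F_s\big]\le c(t-s)\norm{K}_{\rm HS}^2\qquad\text{for }s\le t.
\]
Let $\Psi$ be a step process and put $N(t):=I(\Psi)(t)-\int_{(0,t]}\Psi(s)b\,\d s$. For $t_i\le s\le t\le t_{i+1}$ we have $N(t)-N(s)=M_K(t)-M_K(s)$ on the event $\{\Phi_i=K\}\in\F_s$. Hence, under $Q$, the process $N$ is a square-integrable martingale and $\norm{N(t)}^2-c|\Psi|_t^2$ is a supermartingale. Doob's inequality and optional stopping give
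\[
E_Q\big[N^*(\tau)^2\big]\le4E_Q\big[\norm{N(\tau)}^2\big]\le4c\,E_Q\big[|\Psi|_\tau^2\big].
\]
Since $\big(\int_{(0,\tau]}\norm{\Psi(s)b}\,\d s\big)^2\le T\norm{b}^2|\Psi|_\tau^2$, this proves \eqref{eq.L2} for step processes.

\smallskip
\textit{Step 2: continuity in probability.}
Let $\Psi$ be a step process and $\delta>0$. The stopping time $\tau:=\inf\{t:|\Psi|_t\ge\delta\}\wedge T$ satisfies $|\Psi|_\tau\le\delta$, and it equals $T$ on $\{|\Psi|_T<\delta\}$. Step~1 therefore yields
\[
E_Q\big[I(\Psi)^*(T)\wedge1\big]\le\sqrt C\,\delta+Q\big(|\Psi|_T\ge\delta\big).
\]
Let $\Psi_n$ be step processes with $|\Psi_n|_T\to0$ in probability, and let $\Gamma_n$ be any processes as in the definition of $\dem_T$. Since $|\Gamma_n\Psi_n|_T\le|\Psi_n|_T$, the last inequality shows that $I(\Gamma_n\Psi_n)^*(T)\to0$ in probability, under $Q$ and hence under $P$. As the $\Gamma_n$ are arbitrary, we conclude that $\dem_T(I(\Psi_n),0)\to0$.

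\smallskip
\textit{Step 3: general integrands.}
Let $|\Psi|_T<\infty$ a.s., and let $\tau\le T$ be a stopping time with $E_Q[|\Psi|_\tau^2]<\infty$. The choice $\tau=0$ is always possible, and \eqref{eq.L2} is trivial for all other stopping times. Consider the finite measure
\[
\d\mu:=\Big(\1_{(0,\tau]}+\frac1{1+|\Psi|_T^2}\Big)\,\d Q\,\d t
\]
on the predictable $\sigma$-algebra of $\Omega\times(0,T]$. It has the same null sets as $P\otimes{\rm Leb}$, and $\Psi\in L^2(\mu;\Lop_2(U,V))$. Step processes are dense in this space, because the finite unions of sets $B\times(s,t]$ with $B\in\F_s$ form an algebra generating the predictable $\sigma$-algebra. Choose step processes $\Psi_n$ which converge to $\Psi$ in $L^2(\mu)$ and $\mu$-a.e. Then $E_Q[|\Psi_n-\Psi|_\tau^2]\to0$, and
\begin{equation}\label{eq.approx}
\Psi_n\to\Psi\quad P\otimes{\rm Leb}\text{-a.e.},\qquad
|\Psi_n-\Psi|_T\to0\quad\text{in probability}.
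\end{equation}
By Step~2, applied to differences, every sequence of step processes satisfying \eqref{eq.approx} meets the requirements of Definition~\ref{def.integral}. Thus $\Psi$ is $L$-integrable, and $I(\Psi_n)\to I(\Psi)$ uniformly in probability. Property \eqref{eq.approx} is preserved by linear combinations, by composition with $O$ and by restriction to $(0,t]$, so (a) carries over from step processes. Finally, Fatou's lemma and Step~1 give
\[
E_Q\big[I(\Psi)^*(\tau)^2\big]\le\liminf_{n\to\infty}C\,E_Q\big[|\Psi_n|_\tau^2\big]=C\,E_Q\big[|\Psi|_\tau^2\big].\qedhere
\]
\end{proof}

\section{Existence and uniqueness of the mild solution}

Let $L$ be any cylindrical L\'evy process in $U$, and let $A$ generate a strongly continuous semigroup $(S(t))_{t\ge0}$ on $H$. Given maps $F\colon H\to H$ and $G\colon H\to\Lop_2(U,H)$ and an $\F_0$-measurable random variable $X_0$ in $H$, we study the equation
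\begin{equation}\label{eq.equation}
\d X(t)=\big(AX(t)+F(X(t))\big)\,\d t+G(X(t-))\,\d L(t),\qquad X(0)=X_0 .
\end{equation}
No moments are required of $L$, of $X_0$ or of the solution.

\begin{definition}
A mild solution of \eqref{eq.equation} is an adapted c\`adl\`ag process $(X(t):t\ge0)$ in $H$ which, for each $t\ge0$, satisfies almost surely
\begin{equation}\label{eq.mild}
\begin{split}
X(t)=S(t)X_0&+\int_{(0,t]}S(t-s)F(X(s))\,\d s\\
&+\int_{(0,t]}S(t-s)G(X(s-))\,\d L(s).
\end{split}
\end{equation}
\end{definition}

The following is \cite[Th.~4.2]{BCJR}.

\begin{theorem}\label{th.main}
Suppose that
\begin{enumerate}
\item[{\rm (A1)}] each $S(t)$ is a contraction;
\item[{\rm (A2)}] $F\colon H\to H$ is Lipschitz continuous, with constant $c_F$;
\item[{\rm (A3)}] $G\colon H\to\Lop_2(U,H)$ is Lipschitz continuous, with constant $c_G$.
\end{enumerate}
Then \eqref{eq.equation} has a mild solution, and any two mild solutions are indistinguishable.
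\end{theorem}

We assume (A1)--(A3) from now on, and prepare the proof with one estimate. It uses the dilation theorem of Sz.-Nagy.

\begin{enumerate}
\item[(F4)] There are a separable Hilbert space $\hat H$ containing $H$ as a closed subspace and a strongly continuous unitary group $(\hat S(t))_{t\in\R}$ on $\hat H$ such that $S(t)h=\pi\hat S(t)h$ for all $t\ge0$ and $h\in H$, where $\pi$ is the orthogonal projection onto $H$; see \cite[Th.~I.8.1]{NF}. (For real $H$, dilate the complexification and regard the result as a real space.)
\end{enumerate}

Fix $T>0$. Let $D_T$ be the space of adapted c\`adl\`ag processes in $H$ on $[0,T]$, and let $Q$ be the measure from Proposition~\ref{pro.measure} for $\xi:=\norm{X_0}^2$.

\begin{lemma}\label{le.Lambda}
For each $X\in D_T$, the right-hand side of \eqref{eq.mild} is defined for all $t\in[0,T]$ and has a modification $\Lambda(X)\in D_T$. Moreover, $E_Q[\Lambda(0)^*(T)^2]<\infty$, and there is a constant $\kappa$ such that
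\begin{equation}\label{eq.Lambda}
E_Q\Big[\big(\Lambda(X)-\Lambda(Y)\big)^*(\tau)^2\Big]
\le\kappa\,E_Q\Big[\int_{(0,\tau]}\norm{X(s)-Y(s)}^2\,\d s\Big]
\end{equation}
for all $X,Y\in D_T$ and all stopping times $\tau\le T$.
\end{lemma}

\begin{proof}
(The use of the dilation follows \cite{HS} and \cite{BCJR}.)
By strong continuity, the map $(s,K)\mapsto\hat S(-s)K$ is continuous from $\R\times\Lop_2(U,H)$ to $\Lop_2(U,\hat H)$. The process $\hat S(-s)G(X(s-))$, $s\in(0,T]$, is therefore adapted and left-continuous with bounded paths, and so it is $L$-integrable by Lemma~\ref{le.integral}. Define
\begin{align*}
\Lambda(X)(t):=\pi\hat S(t)\Big(X_0&+\int_{(0,t]}\hat S(-s)F(X(s))\,\d s\\
&+\int_{(0,t]}\hat S(-s)G(X(s-))\,\d L(s)\Big).
\end{align*}
The process in brackets is adapted and c\`adl\`ag, and $(t,h)\mapsto\pi\hat S(t)h$ is continuous, so $\Lambda(X)\in D_T$. For fixed $t$, Lemma~\ref{le.integral}(a) lets us move $\pi\hat S(t)$ inside the stochastic integral. Since $\pi\hat S(t)\hat S(-s)=S(t-s)$ on $H$ for $s\le t$, the right-hand side of \eqref{eq.mild} is defined and equals $\Lambda(X)(t)$ a.s.

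All the operators $\pi\hat S(t)$ and $\hat S(-s)$ are contractions. The Cauchy--Schwarz inequality for the first integral and \eqref{eq.L2} for the second give
\[
E_Q\big[\Lambda(0)^*(T)^2\big]
\le3\Big(E_Q\big[\norm{X_0}^2\big]+T^2\norm{F(0)}^2+CT\norm{G(0)}_{\rm HS}^2\Big)<\infty .
\]
Applied to $\Lambda(X)-\Lambda(Y)$, the same two inequalities give \eqref{eq.Lambda} with $\kappa:=2Tc_F^2+2Cc_G^2$. Here we use (A2), (A3) and the fact that a c\`adl\`ag path differs from its left limit at only countably many times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.main}]
C\`adl\`ag modifications are indistinguishable. Hence a process $X\in D_T$ satisfies \eqref{eq.mild} a.s.\ for each $t\in[0,T]$ if and only if $\Lambda(X)=X$.

\smallskip
\textit{Step 1: existence on $[0,T]$.}
Put $Y_0:=0$ and $Y_{n+1}:=\Lambda(Y_n)$, and let $g_n(t):=E_Q[(Y_{n+1}-Y_n)^*(t)^2]$. Lemma~\ref{le.Lambda} gives $g_0(T)<\infty$ and $g_{n+1}(t)\le\kappa\int_0^tg_n(s)\,\d s$. By induction,
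\[
g_n(t)\le g_0(T)\,\frac{(\kappa t)^n}{n!}\qquad\text{for }t\in[0,T],
\]
so that $\sum_n g_n(T)^{1/2}<\infty$. Consequently $Y_n$ converges a.s.\ uniformly on $[0,T]$ to some $X\in D_T$, and $E_Q[(Y_n-X)^*(T)^2]\to0$. By \eqref{eq.Lambda} we also have $E_Q[(Y_{n+1}-\Lambda(X))^*(T)^2]\to0$. Thus $\Lambda(X)=X$.

\smallskip
\textit{Step 2: uniqueness on $[0,T]$.}
Let $X,Y\in D_T$ be any two fixed points of $\Lambda$. Put $Z:=X-Y$ and
\[
\tau:=\inf\{t\in[0,T]:\norm{Z(t)}>1\}\wedge T,\qquad
g(t):=E_Q\big[Z^*(t\wedge\tau)^2\big].
\]
Since $\norm{Z(s)}\le1$ for $s<\tau$, inequality \eqref{eq.Lambda} at the stopping time $t\wedge\tau$ gives both $g(t)\le\kappa T$ and $g(t)\le\kappa\int_0^tg(s)\,\d s$. Gr\"onwall's lemma yields $g(T)=0$, that is, $Z^*(\tau)=0$ a.s. On $\{\tau<T\}$, right-continuity forces $\norm{Z(\tau)}\ge1$. Hence $\tau=T$ a.s., and $X=Y$.

\smallskip
\textit{Step 3: the half-line.}
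Since $Q$ is equivalent to $P$, we have shown that, for every $T>0$, exactly one process in $D_T$ satisfies \eqref{eq.mild} $P$-a.s.\ for each $t\le T$. This statement no longer involves $Q$, so it does not matter that $Q$ depends on $T$. By uniqueness, the processes obtained for $T=1,2,\dots$ extend one another and define a mild solution on $[0,\infty)$. Any other mild solution agrees with it on each $[0,T]$, and is therefore indistinguishable from it.
\end{proof}

\end{document}
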